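\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{center}
{\bf\LARGE Optimal bounds on Newton's law\\[3mm] for de Sitter thick braneworlds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The scalar-free de Sitter thick brane localizes a 4D graviton and has a mass gap, and its corrections to Newton's law have been estimated asymptotically. We compute them exactly, and we bound them for every 5D de Sitter brane that obeys the null energy condition. Let $G(r)$ be the Newton constant read off from the linearized Weyl curvature at distance $r\le1/H$ from a point mass, and let $\ell=G_5/G_4$. For reflection-symmetric branes we find the largest and smallest values of $G(r)$ at given $G_4$, $G_5$ and $H$. In particular, $G/G_4$ exceeds neither $1+5\ell^2/(2r^2)$ nor $4/(3Hr)$, which is its exact value in the scalar-free model. Without any symmetry, $G(r)$ is close to $G_4$ if and only if $r\gg\ell$. On a nonsingular brane of non-negative energy density, gravity is five-dimensional throughout $r\ll1/H$, whatever the thickness. We also show that at most one massive graviton lies below $3H/2$.
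\end{abstract}

\section*{The class of models and its energy conditions}

A warped extra dimension can trap a massless graviton on a thin brane \cite{RS} or on a smooth one \cite{Csaki}. Herrera-Aguilar, Malag\'on-Morej\'on and Mora-Luna \cite{HMM} showed that a positive bulk cosmological constant is enough to produce a smooth de Sitter brane with this property. Their Kaluza--Klein (KK) spectrum consists of a zero mode, a bound state at $m^2=2H^2$ and a continuum above $9H^2/4$. By summing flat-space Yukawa potentials for $Hr\gg1$, they obtained a correction to Newton's constant proportional to $e^{-3Hr/2}/r$.

Estimates of this type have been made model by model \cite{KT,GNY,Guo}. Here we solve for the field of a point mass on de Sitter space itself, at all distances inside the horizon, and compare all warp factors allowed by the null energy condition (NEC). The main results are (\ref{sharp}), (\ref{even}), (\ref{general}) and (\ref{fived}).

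We consider 5D Einstein gravity with Newton constant $G_5$ and the metric
\begin{equation}
ds^2=e^{2f(z)}\left[\hat g_{\mu\nu}dx^\mu dx^\nu+dz^2\right],\qquad z_-<z<z_+,
\end{equation}
where $\hat g$ is 4D de Sitter space with Hubble rate $H$. Our assumptions are the following.
\begin{itemize}
\item The warp factor has its maximum at $z=0$, the position of the brane, where $f(0)=0$. It is smooth, except that a thin wall of pure tension may sit at $z=0$.
\item The NEC holds for $z_-<z<z_+$. Each end may be a horizon, a singularity or an end-of-the-world wall, and we impose zero graviton flux there.
\item To first order in perturbations, the $\mu\nu$ stress tensor of the matter forming the brane stays proportional to the metric of the slices. This is true of a cosmological constant and of any number of minimally coupled scalars with any potential.
\end{itemize}
We call the brane \emph{even} if $f(-z)=f(z)$.

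Put $u=e^{-f}$ and $w=e^{3f}$. The Einstein equations give the energy density $\rho$ and the transverse pressure $P$:
\begin{equation}
8\pi G_5(\rho+P)=3u\,(u''-H^2u),\qquad 8\pi G_5P=6\,(u'^2-H^2u^2). \label{einstein}
\end{equation}
The NEC is therefore $u''\ge H^2u$. The solution of \cite{HMM}, normalized to $f(0)=0$, is $u=\cosh Hz$. We use units $H=1$ in derivations and restore $H$ in the results.

For $z>0$ the NEC makes both $u'\cosh z-u\sinh z$ and $u'^2-u^2$ non-decreasing, and the side $z<0$ is similar. Hence
\begin{equation}
|u'|/u\ge\tanh|z|,\qquad u'^2\ge u^2-1. \label{slope}
\end{equation}
The first inequality gives $u\ge\cosh z$, so the 4D Newton constant $G_4$ is always nonzero:
\begin{equation}
\ell\equiv\frac{G_5}{G_4}=\int w\,dz\le\frac{\pi}{2H}.
\end{equation}
Equality holds only for the scalar-free brane.

To compare different branes we use the coordinate $x=\int_0^zw\,dz$, whose range has length $\ell$, and the function $J(x)=e^{2f}$. Since $J_x=-2u'$, the NEC becomes
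\begin{equation}
J_{xx}\le-2/J^2, \label{J}
\end{equation}
with equality in vacuum. Suppose that a vacuum solution $J_0$ satisfies $J_0\le J$ at both ends of an interval. Then $J_0\le J$ inside it, because $J_0-J$ is convex wherever it is positive. We shall use four comparisons, all at equal $x$.

\begin{enumerate}
\item[(a)] Every brane has $w\ge w_0$, where $w_0$ is the weight $(2\ell/\pi)\sech^3z$, translated in $x$ so that the two ranges coincide. Indeed, this weight solves the vacuum equation and vanishes at both ends.
\item[(b)] An even brane has $w\ge w_{\rm wall}$, where
\[
u_{\rm wall}=\cosh z+\beta\sinh|z|
\]
is a thin wall in a vacuum bulk. As $\beta$ grows from $0$ to $\infty$, its $\ell$ falls from $\pi/2$ to $0$, and we choose $\beta$ to match the given $\ell$. On $0<x<\ell/2$, $J_{\rm wall}$ is a vacuum solution running from $1$ to $0$, so the comparison applies.
\item[(c)] An even brane has $w\le w_{\rm slab}$, where the slab is $u=\cosh z$ cut off by two symmetric end walls so as to have the same $\ell$. This follows from $|x|=\int_1^u du/(u^3|u'|)$ and the second inequality in (\ref{slope}).
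\item[(d)] An even brane has $J\ge1-2|x|/\ell$, because $J$ is concave. The right side is the Randall--Sundrum (RS) profile $w_{\rm RS}=(1+|z|/\ell)^{-3}$.
\end{enumerate}

\section*{Metric perturbations, the mass gap and the field of a point mass}

Replace $\hat g_{\mu\nu}$ by $\gamma_{\mu\nu}=\hat g_{\mu\nu}+h_{\mu\nu}$ in the axial gauge, and add a minimally coupled mass $M$ at rest on the brane, with stress tensor $t_{\mu\nu}$. The $\mu\nu$ Einstein equations are
\begin{equation}
\delta\!\left(R_{\mu\nu}[\gamma]-3\gamma_{\mu\nu}\right)+\tfrac12Lh_{\mu\nu}=8\pi G_5\,t_{\mu\nu}+\chi\,\hat g_{\mu\nu},
\qquad L=-\frac1w\,\partial_z\,w\,\partial_z. \label{pert}
\end{equation}
The scalar $\chi$ collects all trace terms, including the response of the brane matter.

The squared graviton masses form the spectrum of $L$. With zero flux at the ends, $L$ is the self-adjoint operator defined by
\begin{equation}
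E[\psi]=\int w^2\psi_x^2\,dx,\qquad \|\psi\|^2=\int\psi^2dx,
\end{equation}
on all $\psi$ for which both integrals are finite. The constant function is the zero mode.

By (a), $E\ge E_0$, where $E_0$ belongs to the scalar-free brane and the norms are the same. That brane has spectrum $\{0,2\}\cup[9/4,\infty)$, with bound states $1$ and $\sinh z$ \cite{HMM}. The min--max principle now shows that \emph{the spectrum below $9H^2/4$ consists of the zero mode and at most one massive state}, whose mass obeys
\begin{equation}
m_1^2\ge2H^2. \label{gap}
\end{equation}
If equality holds, the eigenfunction also minimizes $E_0$ among functions of zero mean. It is then the excited state of $E_0$, whose derivative never vanishes. So $E=E_0$ on this function forces $w=w_0$, and the brane is the scalar-free one.

For an even brane we can apply min--max to even functions alone. The possible massive bound state is then odd, and every massive mode that is nonzero at $z=0$ has $m\ge3H/2$.

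We turn to the point mass, placed at $r=0$ in the static chart
\[
\hat g=-(1-r^2)dt^2+\frac{dr^2}{1-r^2}+r^2d\Omega^2.
\]
Let $W[h]$ be the linearized Weyl tensor of $\hat g+h$. The operator $W$ annihilates multiples of $\hat g$ and tensors $\nabla_{(\mu}\xi_{\nu)}$. On a space of constant curvature it commutes with the Lichnerowicz Laplacian $\Delta_L$ \cite{Lich}. The first term of (\ref{pert}) is $\frac12(\Delta_L-6)h_{\mu\nu}$ plus a term $\nabla_{(\mu}\xi_{\nu)}$. Applying $W$ therefore removes $\chi$ and leaves
\begin{equation}
(\Delta_L-6+L)\,W[h]=16\pi G_5\,W[t]. \label{weyl}
\end{equation}

A static, spherically symmetric Weyl tensor is the Newman--Penrose scalar $\Psi_2$ times a fixed tensor of constant norm. Hence $\Delta_L-6$ acts on $\Psi_2$ as $-\Box+V(r)$, with $\Box$ the scalar wave operator. The linearized Schwarzschild--de Sitter metric, which has $\Psi_2\propto r^{-3}$, is annihilated by this operator. This fixes $V=r^3\Box r^{-3}=6/r^2$. We write
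\begin{equation}
\Psi_2=-\frac{M\,{\cal G}(r,z)}{r^3},\qquad G(r)={\cal G}(r,0).
\end{equation}
The function $G(r)$ is gauge invariant. It is the Newton constant that an observer on the brane infers from the Weyl tidal field, and in 4D general relativity it is constant. For $r>0$, equation (\ref{weyl}) reads
\begin{equation}
D{\cal G}=L{\cal G},\qquad D=(1-r^2)\partial_r^2+\Big(2r-\frac4r\Big)\partial_r. \label{master}
\end{equation}

Expand ${\cal G}$ in normalized eigenfunctions $\psi_m$ of $L$. Each mode obeys (\ref{weyl}) with $L$ replaced by $m^2$ and with a source proportional to $\psi_m(0)$. The mass term is two orders less singular at $r=0$ than the derivative terms. The coefficient of $r^{-3}$ therefore has the same form as for $m=0$, where it is that of Schwarzschild--de Sitter with Newton constant $G_5\psi_m(0)$. Thus ${\cal G}(0,z)=G_5\delta(z)$.

Finiteness of the curvature at the horizon selects the solution of $DF=m^2F$ that is regular at $r=1$. In the variable $r^2$ this is a hypergeometric equation, and the solution with $F=1$ at $r=0$ is
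\begin{equation}
F(m^2,r)=\frac{\Gamma(\frac74+\frac\nu2)\Gamma(\frac74-\frac\nu2)}{\Gamma(\frac52)}\;
{}_2F_1\!\left(-\tfrac34+\tfrac\nu2,-\tfrac34-\tfrac\nu2;1;1-r^2\right),
\end{equation}
where $\nu^2=9/4-m^2$. Let $\mu$ be the spectral measure of $L$ at $z=0$, which gives weight $\psi_m(0)^2$ to each mode. Then
\begin{equation}
G(r)=G_5\int F(m^2,r)\,d\mu(m^2). \label{sum}
\end{equation}
The zero mode has $F=1$ and weight $1/\ell$, so it contributes $G_4$.

The properties of $F$ that we need follow from a maximum principle. Let $m^2>0$, and let $\varphi$ be continuous on $[0,1]$ and smooth on $(0,1]$. If $(m^2-D)\varphi\ge0$ and $\varphi(0)\ge0$, then $\varphi\ge0$. The reason is that $D\varphi\ge0$ at any minimum in $(0,1]$, including $r=1$, where $D\varphi=-2\varphi'$.

In particular $F\ge0$. Moreover, the function $F_0(s)=e^{-s}(1+s+s^2/3)$ with $s=mr$ satisfies
\[
(m^2-D)F_0=\tfrac13s^2(1+s+s^2)e^{-s}\ge0.
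\]
Therefore
\begin{equation}
0\le F(m^2,r)\le F_0(mr). \label{F0}
\end{equation}

Next put $\varphi_n=(-\partial/\partial m^2)^nF$. The hypergeometric series converges uniformly on $0\le r\le1$, locally uniformly in $m^2$, so these functions are continuous up to $r=0$. For $n\ge1$ they vanish there and obey $(m^2-D)\varphi_n=n\varphi_{n-1}$. By induction they are all non-negative. Bernstein's theorem on completely monotone functions then gives $F=\int e^{-m^2\tau}d\omega_r(\tau)$ with a probability measure $\omega_r$, which has no atom at $\tau=0$ by (\ref{F0}). Consequently
\begin{equation}
G(r)=G_5\int_0^\infty\Theta(\tau)\,d\omega_r(\tau),\qquad \Theta(\tau)=\int e^{-m^2\tau}d\mu(m^2). \label{heat}
\end{equation}
Here $\Theta$ is the heat kernel of $L$ with both points on the brane. Since $\omega_r$ does not depend on the warp factor, any inequality between heat kernels carries over to $G(r)$ at every distance.

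For the scalar-free brane the sum can be done in closed form:
\begin{equation}
{\cal G}(r,z)=\frac{8G_5}{3\pi}\,\frac{r^5\cosh^4z}{(r^2+\sinh^2z)^3}. \label{closed}
\end{equation}
To check this, put $y=r^2$, $v=\sinh^2z$ and ${\cal G}=y^{5/2}(1+v)^2g(y+v)$. Equation (\ref{master}) becomes
\[
4(y+v)(1+v-y)g''+(16+14v-18y)g'-6g=0,
\]
which is solved by $g=(y+v)^{-3}$. The function (\ref{closed}) is regular at $r=1$ and decays as $e^{-2|z|}$. It tends to $G_5\delta(z)$ as $r\to0$, because $\int_{-\infty}^\infty(1+q^2)^{-3}dq=3\pi/8$. Its projection on each mode is therefore $G_5\psi_m(0)F$, as required. On the brane,
\begin{equation}
G(r)=\frac{8G_5}{3\pi r}=\frac{4G_4}{3Hr}. \label{exact}
\end{equation}

\section*{Bounds on the corrections to Newton's law}

We need two ways of comparing heat kernels. Both use the resolvent $R=(1+\eta L)^{-1}$, which preserves positivity and satisfies $R^n\to e^{-\tau L}$ for $\eta=\tau/n$ and $n\to\infty$.

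On an even brane we may work on the half-range of $x$, with zero flux at both ends. There \emph{$R$ maps non-increasing functions to non-increasing functions}. To see this, let $b=Rg$ with $g$ non-increasing. The flux $j=w^2b_x$ vanishes at both ends and obeys $\eta j_x=b-g$. On a maximal interval where $j>0$, the function $b-g$ would be non-decreasing. Then $j$ would be convex with zero boundary values, a contradiction.

The first comparison concerns two even weights with the same $\ell$:
\begin{equation}
w_1\ge w_2\ \text{at equal }x\quad\Longrightarrow\quad\Theta_1\le\Theta_2. \label{A}
\end{equation}
Take non-increasing $g$ and $\tilde g$, and put $a=R_1g$ and $b=R_2\tilde g$. Let $b_\epsilon$ equal $b$ for $x\le\ell/2-\epsilon$ and be constant beyond, so that $E_1[b_\epsilon]$ is finite. Since $a_xb_x\ge0$,
\[
\langle g,b\rangle=\lim_{\epsilon\to0}\big[\langle a,b_\epsilon\rangle+\eta E_1(a,b_\epsilon)\big]
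\ge\langle a,b\rangle+\eta E_2(a,b)=\langle a,\tilde g\rangle.
\]
This says that $\langle g,(R_2-R_1)\tilde g\rangle\ge0$. Apply it to each term of
\[
R_2^n-R_1^n=\sum_{i=0}^{n-1}R_1^i(R_2-R_1)R_2^{n-1-i}
\]
and let $n\to\infty$. We get $\langle g,e^{-\tau L_1}g\rangle\le\langle g,e^{-\tau L_2}g\rangle$. Letting $g$ tend to a delta function at $x=0$ proves (\ref{A}).

The second comparison is made at equal $z$ and does not require $w$ to be even. Let $w_0$ be an even weight of finite integral on the whole line, with $w_0(0)=1$. Then
\begin{equation}
w/w_0\ \text{non-increasing away from }z=0\quad\Longrightarrow\quad\Theta\ge\Theta_0. \label{B}
\end{equation}
Let $g\ge0$ be even, bounded and non-increasing in $|z|$. Then $b=R_0g$ has the same properties, and
\[
(1+\eta L)b=g-\eta\,(\ln(w/w_0))'\,b'\le g.
\]
So $d=b-Rg$ satisfies $\eta(wd')'\ge wd$, and $wd'$ increases strictly on any maximal interval where $d>0$. But $wd'\ge0$ at the left end of such an interval and $wd'\le0$ at the right end. This is clear at a zero of $d$, and at $z_\pm$ it follows from the sign of $b'$ and the zero flux of $Rg$. Hence $R_0g\le Rg$. Iterating gives $R_0^ng\le R^ng$, and the same limits as before prove (\ref{B}).

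Combining (\ref{heat}) and (\ref{A}) with (b) and (c), we find that \emph{every even brane obeys}
\begin{equation}
\boxed{\,G_{\rm slab}(r)\le G(r)\le G_{\rm wall}(r),\qquad 0<r\le1/H,\,} \label{sharp}
\end{equation}
where all three have the same $G_4$, $G_5$ and $H$. The slab and the wall belong to our class, so neither bound can be improved at any distance.

We now derive elementary forms of these bounds. Multiplying a weight by a constant divides $\Theta$ by that constant. So (a), (\ref{A}) and (\ref{exact}) give $G\le4G_4/(3Hr)$ for even branes.

Comparison (d) gives $\Theta\le\Theta_{\rm RS}$. The even massive modes of the RS profile are proportional to
\[
(|z|+\ell)^2\left[Y_1(m\ell)J_2(m(|z|+\ell))-J_1(m\ell)Y_2(m(|z|+\ell))\right].
\]
Normalizing them and using the Bessel Wronskian yields
\begin{equation}
\ell\,d\mu_{\rm RS}=\delta_0+\frac{2\,dm}{\pi^2m\,[J_1^2+Y_1^2](m\ell)}\le\delta_0+\frac{\ell^2}{4}\,dm^2. \label{RS}
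\end{equation}
The inequality holds because $\zeta^2[J_1^2+Y_1^2](\zeta)$ starts at $4/\pi^2$ and has derivative $-\zeta^2(J_0^2+Y_0^2)'$, which is positive by Nicholson's formula \cite{Watson}. Using (\ref{F0}) and $\int_0^\infty F_0(mr)\,dm^2=10/r^2$, we obtain for every even brane
\begin{equation}
\boxed{\,\frac{G(r)}{G_4}\le\min\left\{\frac{4}{3Hr},\;1+\frac{5\ell^2}{2r^2}\right\}.} \label{even}
\end{equation}

The first bound is attained by the scalar-free brane. The second also holds for flat branes with finite $\ell$. In that case $J$ is still concave and $F=F_0(mr)$, which has the representation used in (\ref{heat}) with $d\omega_r\propto\tau^{-7/2}e^{-r^2/4\tau}d\tau$. The RS brane saturates the inequality in (\ref{RS}) as $m\ell\to0$, so the coefficient $5/2$ is the best possible.

Reflection symmetry can be dropped at the cost of a constant. For $\lambda>0$ define
\[
\frac1{Y}=\ell\int\frac{\lambda\,d\mu}{m^2+\lambda},\qquad
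S=\ell\int\frac{\lambda^2\,d\mu}{(m^2+\lambda)^2},\qquad\varepsilon=\ell\sqrt\lambda.
\]
These satisfy $1\le S\le1/Y$ and $d(\lambda Y)/d\lambda=SY^2$. Doubling each side of the brane produces two even branes of lengths $\ell_\pm\le2\ell$. Put $\theta_\pm=\ell_\pm/(2\ell)$, so that $\theta_++\theta_-=1$. The quantity $\ell\lambda Y$ is the minimum of $E[\psi]+\lambda\|\psi\|^2$ subject to $\psi(0)=1$, and this minimum is a sum over the two sides. Hence
\begin{equation}
Y=\sum_\pm\theta_\pm Y_\pm,\qquad SY^2=\sum_\pm\theta_\pm S_\pm Y_\pm^2. \label{glue}
\end{equation}

Both $1/Y_\pm$ and $S_\pm$ are integrals of $\Theta_\pm$ against positive functions, so they are bounded by their RS values. From (\ref{RS}), $S_\pm\le1+\varepsilon^2$. The decaying RS solution $(z+\ell_\pm)^2K_2(\sqrt\lambda(z+\ell_\pm))$ gives, with $\zeta=\ell_\pm\sqrt\lambda$,
\[
\frac1{Y_\pm}\le\frac{\zeta K_2(\zeta)}{2K_1(\zeta)}=1+\frac{\zeta K_0(\zeta)}{2K_1(\zeta)}\le1+\varepsilon.
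\]
Thus $Y_\pm$ lies between $Y_*=1/(1+\varepsilon)$ and $1$. It follows that
\[
\sum_\pm\theta_\pm Y_\pm^2\le(1+Y_*)Y-Y_*\le\frac{(1+Y_*)^2}{4Y_*}\,Y^2,
\]
and (\ref{glue}) gives
\[
S\le(1+\varepsilon^2)\left(1+\frac{\varepsilon^2}{4(1+\varepsilon)}\right).
\]
For $\varepsilon\le1$ this is at most $1+5\varepsilon^2/4$. For $\varepsilon\ge1$ the same bound follows from $S\le1/Y\le1+\varepsilon$.

Finally, $F_0(s)\le(1+s^2/16)^{-2}$. Both sides equal $1$ at $s=0$, and comparing logarithmic derivatives reduces the claim to $s^3-3s^2+4s+4\ge0$, which holds for $s\ge0$. So $G/G_4\le S(16/r^2)\le1+20\ell^2/r^2$.

For a lower bound, (\ref{slope}) allows us to apply (\ref{B}) with $w_0=\sech^3z$. Together with (\ref{exact}) this gives $G\ge8G_5/(3\pi r)$. Also $G\ge G_4$, since $F\ge0$. Therefore \emph{every brane, even or not, obeys}
\begin{equation}
\boxed{\,\max\left\{1,\;\frac{8\ell}{3\pi r}\right\}\le\frac{G(r)}{G_4}\le1+\frac{20\,\ell^2}{r^2}.\,} \label{general}
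\end{equation}
We do not claim that the constant $20$ is optimal. The inequality shows that $\ell$ alone sets the crossover from 5D to 4D gravity, whatever the thickness or internal structure of the brane.

It remains to ask how small $\ell$ can be. Suppose that $z_\pm=\pm\infty$. This is the case when the ends are regular horizons, since a divergence of $u$ at finite $z$ would make $u'/u$, and hence $P$, unbounded. Suppose also that
\[
\rho\ge-\frac{3k^2}{4\pi G_5},
\]
which is the energy density of anti-de Sitter space of radius $1/k$. Put $Q=u'^2-H^2u^2$. By (\ref{einstein}), for $z>0$,
\[
Q'=2u'(u''-H^2u)\ge4\,\frac{u'}{u}\,(Q-k^2),
\]
so $(Q-k^2)/u^4$ is non-decreasing. If it were positive at some point, we would have $u'\ge cu^2$ from there on, with $c>0$, and $u$ would diverge at finite $z$. The side $z<0$ is the same. Hence $u'^2\le H^2u^2+k^2$ everywhere, and
\begin{equation}
\ell\ge\int_1^\infty\frac{2\,du}{u^3(Hu+k)}\ge\frac1{k+2H}. \label{cost}
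\end{equation}
The last step is Jensen's inequality for the probability measure $2u^{-3}du$, whose mean is $2$. By (\ref{general}), a 4D law at a distance $r\ll1/H$ therefore needs negative energy density with $k\gg1/r$.

For $\rho\ge0$ we can say more. Now $|u'|\le u$, so $w/w_0$ is non-decreasing away from $z=0$ for $w_0=e^{-3|z|}$. The proof of (\ref{B}) then runs with the inequalities reversed and gives $\Theta\le\Theta_0$. The boundary term $wb'$ vanishes at infinity, because $w\to0$ and
\[
\eta b'=w_0^{-1}\int_z^\infty w_0\,(g-b)\,dz\qquad(z>0)
\]
is bounded.

The Schr\"odinger potential for $w_0$ is $\frac94-3\delta(z)$. Its bound state and even scattering states give
\[
\Theta_0=\frac32+\frac1\pi\int_0^\infty\frac{q^2\,e^{-(q^2+9/4)\tau}}{q^2+9/4}\,dq\le\frac32+\frac{e^{-9\tau/4}}{\sqrt{4\pi\tau}}.
\]
The last term is the heat kernel of the constant potential $\frac94$. By the Feynman--Kac formula it is at most the heat kernel of the scalar-free brane, whose potential is $\frac94-\frac{15}4\sech^2z$. Using (\ref{heat}) and (\ref{exact}), we conclude that \emph{every brane with $z_\pm=\pm\infty$ and $\rho\ge0$ obeys}
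\begin{equation}
\boxed{\,\frac{8G_5}{3\pi r}\le G(r)\le\frac{8G_5}{3\pi r}\left(1+\frac{9\pi}{16}Hr\right).} \label{fived}
\end{equation}
Such a brane has a normalizable graviton and a mass gap. Its field is nevertheless the 5D one, up to a relative error of order $Hr$.

\section*{Known branes as special cases}

The geometry of \cite{HMM} is 5D de Sitter space, so (\ref{exact}) can be checked independently. A point mass in this space produces the solution of \cite{Tang}, with
\[
-g_{tt}=g^{rr}=A(r)=1-H^2r^2-\frac{8G_5M}{3\pi r^2}.
\]
The brane is its equatorial hypersurface, on which
\[
\Psi_2=\frac1{12}\left[A''-\frac{2A'}r+\frac{2(A-1)}{r^2}\right]=-\frac{8G_5M}{3\pi r^4},
\]
in agreement with the mode sum. The potential of the mass is $-2G_4M/(3Hr^2)$ throughout the static patch. The exponentially small correction of \cite{HMM} is the $Hr\gg1$ limit of a flat-space sum, and it does not describe this region.

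The scalar branes of Goetz and Wang \cite{Wang} have $u=\cosh^n(Hz/n)$ with $0<n<1$, and their Yukawa corrections were estimated in \cite{Guo}. Their energy density is
\[
8\pi G_5\rho=3H^2(1+1/n)\,u^2\sech^2(Hz/n)>0.
\]
So (\ref{fived}) applies, however thin they are. Gremm's solution \cite{Gremm} has $u=\cosh cz$ with $c>H$, and $\ell=\pi/(2c)$. By (\ref{even}), $G\simeq G_4$ for $1/c\ll r\le1/H$. Its energy density is unbounded below, which is consistent with (\ref{cost}).

The closest earlier results on Newton's law are those of Kehagias and Tamvakis \cite{KT} and of \cite{GNY}. They concluded from approximate mode sums that, among thin walls in a vacuum bulk, only the anti-de Sitter case has a Newtonian regime. Equations (\ref{general})--(\ref{fived}) prove this for $G(r)$ with arbitrary thickness and bulk potential. For flat branes, the large-distance correction was found in \cite{RS,GT} for the thin wall and in \cite{Csaki} for thick ones. We are not aware of earlier bounds valid at all distances, or of the extremal property (\ref{sharp}).

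For the spectrum, Frolov and Kofman \cite{FK} proved $m^2\ge3H^2/2$ for arbitrary scalar matter. L\"ust and Masias \cite{LM} proposed that consistent compactifications always respect the Higuchi bound $m^2\ge2H^2$. Sethi and Yan \cite{SY} obtained $m_1^2\ge9H^2/2$ from scattering sum rules, assuming a discrete spectrum and stable scalars, neither of which we assume.

The inequality (\ref{gap}) itself should not be counted as new. De Luca et al.\ \cite{DDMT} showed that an energy condition, equivalent here to the NEC, is a Ricci bound of effective dimension $-2$. For such bounds the first-eigenvalue estimate is due to Ohta and to Kolesnikov and Milman \cite{Ohta}, and its equality case to Mai \cite{Mai}. Likewise, (a) is a one-dimensional case of Milman's isoperimetric comparison \cite{Milman}, from which we deduced the count of light modes. The heat kernel comparisons adapt ideas of \cite{BBG,FillKahn} for (\ref{A}) and of \cite{CY} for (\ref{B}).

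Our bounds concern linearized fields and do not address the stability of the background. They apply to the Weyl curvature, which governs the bending of light and receives no contribution from scalar exchange. The force on a slow body can contain an additional, model-dependent scalar term, which we have not bounded. The ordering (\ref{sharp}) also holds for the customary sum $\int e^{-mr}d\mu$, since $e^{-mr}$ is completely monotone in $m^2$ as well.

\end{document}
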